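\documentclass[11pt,reqno]{amsart}

\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\ovl}{\overline}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}

\begin{document}

\pagestyle{plain}

\title{An elementary counterexample to quasiminimality for entire functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dembner recently answered a question of Koiran by constructing an entire function of one variable which, together with the field operations, defines an uncountable subset of $\bbC$ with uncountable complement. His argument rests on Kusakabe's theorem that complements of polynomially convex sets are Oka manifolds. We give a short, self-contained proof that uses neither Oka theory nor polynomial convexity. Its only approximation tools are Taylor polynomials and Euler's method.
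\end{abstract}

\maketitle

\section{Introduction}

A first-order structure is \emph{quasiminimal} if every subset of its domain that is definable with parameters is countable or has countable complement. The notion owes its prominence to a conjecture of Zilber.

\begin{conjecture}[\cite{Zil97}]\label{conj:Zilber}
The structure $(\bbC;0,1,+,\times,\exp)$ is quasiminimal.
\end{conjecture}

Accounts of the history can be found in \cite{Kir23, Wil24}. Bays and Kirby \cite{BK18} reduced Conjecture~\ref{conj:Zilber} to the solvability of certain systems of exponential equations, and Wilkie \cite{Wil24} has suggested attacking it through analytic continuation.

One can ask the same question with other entire functions in place of $\exp$. In two variables, Fatou--Bieberbach maps give counterexamples; Frank \cite{Fra26} works out an explicit one. In one variable, some transcendental functions do give quasiminimal structures \cite{Dmi25}, and Koiran asked whether they all do, even when taken together (see \cite{Kir23, Wil24}). Dembner showed that the answer is no. The purpose of this note is to give an elementary proof of his theorem.

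\begin{theorem}[{\cite[Theorem~1.2]{Dem26}}]\label{thm:main}
For some entire function $f\colon\bbC\to\bbC$, the structure
\[ \bbC_f=(\bbC;0,1,+,\times,f) \]
is not quasiminimal.
\end{theorem}

We will construct four entire functions rather than one. As observed in \cite{Dem26}, this costs nothing.

\begin{proposition}\label{prop:encode}
Any four entire functions $f_0,f_1,f_2,f_3$ are definable in a common structure $\bbC_f$.
\end{proposition}

\begin{proof}
Put $f(w)=\sum_{j=0}^3 w^jf_j(w^4)$. Then
\[ 4w^jf_j(w^4)=\sum_{k=0}^3 i^{-jk}f(i^kw)\qquad(0\le j\le 3). \]
Quantifying over $w$ defines $f_j$ on $\bbC\setminus\{0\}$, and we name $f_j(0)$ by a parameter.
\end{proof}

The overall plan is also Dembner's. Given entire maps $A,B\colon\bbC\to\bbC^2$, Proposition~\ref{prop:encode} makes the set
\begin{equation}\label{eq:X}
X=\{z\in\bbC : A(s)+B(t)=(z,0)\text{ for some }s,t\in\bbC\}
\end{equation}
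definable in some $\bbC_f$. It therefore suffices to arrange that $X$ contains a disk and misses a Cantor set. Starting from the two coordinate axes, one modifies the curves alternately so that, on larger and larger sets, their sum avoids a finite set that doubles at each step.

All the difficulty lies in making these modifications. The induction hypothesis in \cite{Dem26} is that a compact piece of one curve avoids finitely many translates of a compact piece of the other. The next curve is then supplied by Kusakabe's theorem \cite{Kus24} that the complement of a compact polynomially convex set in $\bbC^2$ is Oka. Polynomial convexity is checked using a theorem of Mihalache (see \cite[Lemma~2.4]{Dem26}).

We use an asymmetric hypothesis instead: a compact piece of one curve avoids the translates of the \emph{whole} of the other, algebraic, curve. The obstacle then lies in the zero set of a polynomial $Q$ that does not vanish on the piece we must preserve. This lets us write down vector fields, divisible by $Q$, that fix the obstacle and carry the piece far away from it. After that, a single shear bends the rest of the curve clear of the obstacle. The outcome is the same hypothesis with the two curves exchanged, so the induction continues. Apart from Taylor series and basic facts about differential equations, the only result we quote is Brouwer's fixed point theorem.

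\subsection*{Attribution} Lemma~\ref{lem:Euler} is due to Anders\'en \cite{And90}, and we include its proof. Moving compact sets by such approximations is the basic method of Anders\'en--Lempert theory \cite{AL92, FR93, FK22}, which also underlies Kusakabe's theorem. Twisting an embedded line by successive automorphisms goes back at least to \cite{BF96, FGR96}. Our contribution is the asymmetric induction, together with the direct proof of the approximation step that it makes possible.

\subsection*{AI Declaration} This note, including its proofs, was produced by an AI system (Claude).

\section{Shears and polynomial approximation}

\begin{definition}
An \emph{automorphism} is a polynomial map $\bbC^2\to\bbC^2$ with a polynomial inverse. A \emph{bent line} is a map $C\colon\bbC\to\bbC^2$ of the form $C(s)=\alpha(s,0)$, where $\alpha$ is an automorphism.
\end{definition}

Automorphisms take bent lines to bent lines. The image of a bent line is the zero set of a polynomial, namely the second coordinate of $\alpha^{-1}$. We give $\bbC^2$ the maximum norm, write $\ovl D_r$ for the closed disk $\{|s|\le r\}$ in $\bbC$, and write $\|\cdot\|_r$ for the supremum norm on $\ovl D_r$.

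Our automorphisms will come from the \emph{Hamiltonian field} $(\partial_yh,-\partial_xh)$ of a polynomial $h(x,y)$. All flows are in real time.

\begin{lemma}[Anders\'en]\label{lem:Euler}
Let $V$ be the Hamiltonian field of a polynomial $h$, and let $T>0$. On the open set where it is defined, the time-$T$ map of $V$ is a locally uniform limit of automorphisms.
\end{lemma}

\begin{proof}
By Vandermonde's determinant, the powers $(x+jy)^k$ with $0\le j\le k$ span the homogeneous polynomials of degree $k$. Hence $h=\sum_{j=0}^d g_j(x+jy)$ for some polynomials $g_j$ in one variable, and
\[ V=V_0+\dots+V_d,\qquad V_j=g_j'(x+jy)\cdot(j,-1). \]
The shear $\id+tV_j$ preserves $x+jy$, so it is an automorphism with inverse $\id-tV_j$. Thus
\[ \sigma_t=(\id+tV_0)\circ\dots\circ(\id+tV_d) \]
is an automorphism, and $\sigma_t=\id+tV+O(t^2)$ uniformly on bounded sets.

It remains to run Euler's method. Consider the trajectories $p\colon[0,T]\to\bbC^2$ that start in a given compact subset of the domain of the time-$T$ map. They stay in a bounded set and satisfy $p(\tau+t)=p(\tau)+tV(p(\tau))+O(t^2)$ uniformly. Since $V$ is Lipschitz on bounded sets, there is one constant $M$ such that
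\[ |\sigma_t(w)-p(\tau+t)|\le(1+Mt)\,|w-p(\tau)|+Mt^2 \]
whenever $0\le\tau\le\tau+t\le T$ and $|w-p(\tau)|\le1$. Take $t=T/n$, with $n$ so large that $te^{MT}\le1$. By induction on $k\le n$, the iterates of $\sigma_t$ satisfy
\[ |\sigma_t^{k}(p(0))-p(kt)|\le t\bigl((1+Mt)^k-1\bigr)\le te^{MT}. \]
So the automorphisms $\sigma_{T/n}^{n}$ converge to the time-$T$ map, uniformly on the given compact set.
\end{proof}

Composing the approximations shows that the same conclusion holds for any finite composition of such maps, on the open set where it is defined. We use this to separate a disk from an obstacle by a single coordinate.

\begin{lemma}\label{lem:separate}
Let $C$ be a bent line, and let $Z\subseteq\bbC^2$ be the zero set of a polynomial $Q$. Suppose that $C(\ovl D_r)\cap Z=\varnothing$, and let $L\subseteq Z$ be compact. Then there is an automorphism $\Psi=(\Psi_1,\Psi_2)$ with
\[ |\Psi_1|<1\ \text{ on }C(\ovl D_r),\qquad |\Psi_1|>1\ \text{ on }L. \]
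\end{lemma}

\begin{proof}
After changing coordinates by an automorphism, we may assume that $C(s)=(s,0)$. The polynomial $q(x)=Q(x,0)$ then has no zero on $\ovl D_r$.

Let $\Delta\subseteq\bbC$ be any closed disk on which $q$ has no zero, and let $c$ be its center. We first find a flow that fixes $Z$ and contracts $\Delta\times\{0\}$ towards $(c,0)$. Choose a Taylor polynomial $m$ of $1/q^2$ at $c$ with $\operatorname{Re}(mq^2)>1/2$ on $\Delta$, and put
\[ h(x,y)=(c-x)\,m(x)\,y\,Q(x,y)^2. \]
Both partial derivatives of $h$ are divisible by $Q$, so its Hamiltonian flow fixes every point of $Z$. On the axis $y=0$ the field is $\bigl((c-x)m(x)q(x)^2,\,0\bigr)$. The flow therefore preserves the axis, and for $x\in\Delta$ it satisfies
\[ \frac{d}{dt}|x-c|^2=-2|x-c|^2\operatorname{Re}(mq^2)\le-|x-c|^2. \]
Hence trajectories starting in $\Delta\times\{0\}$ remain there for all positive time and converge uniformly to $(c,0)$.

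Now choose $c_*\in\bbC$ so large that $q(c_*)\ne0$ and $|x-c_*|>1$ for all $(x,y)\in L$. Join $0$ to $c_*$ by a path avoiding the finitely many zeros of $q$. Placing small disks along this path gives closed disks
\[ \Delta_0=\ovl D_r,\ \Delta_1,\ \dots,\ \Delta_k, \]
free of zeros of $q$, such that the center of each lies in the interior of the next, and $\Delta_k$ has center $c_*$ and radius less than $1$. For $j<k$, the flow constructed above for $\Delta_j$ carries $\Delta_j\times\{0\}$ into $\Delta_{j+1}\times\{0\}$ if it is run for long enough.

The composition of these $k$ maps fixes $L$ pointwise and sends $\ovl D_r\times\{0\}$ into $\Delta_k\times\{0\}$. Followed by translation by $(-c_*,0)$, it satisfies both of the required inequalities. These are strict inequalities on compact sets, so by Lemma~\ref{lem:Euler} they also hold for some automorphism.
\end{proof}

One more shear now gives the approximation step.

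\begin{lemma}\label{lem:avoid}
Under the hypotheses of Lemma~\ref{lem:separate}, for every $\eps>0$ there is a bent line $C'$ with
\[ \|C'-C\|_r<\eps,\qquad C'(\bbC)\cap L=\varnothing. \]
\end{lemma}

\begin{proof}
Take $\Psi$ as in Lemma~\ref{lem:separate}, write $\Psi\circ C=(a,b)$, and put
\[ C'=\Psi^{-1}\circ(a,\,b+a^N) \]
for a large integer $N$. This is a bent line, because $(x,y)\mapsto(x,y+x^N)$ is an automorphism. Since $|a|<1$ on $\ovl D_r$, we have $\|C'-C\|_r\to0$ as $N\to\infty$.

If $C'(s)\in L$, then $s$ lies in the set $S=a^{-1}(\Psi_1(L))$, which does not depend on $N$. This set is compact: either $a$ is a nonconstant polynomial, or $a$ is a constant of modulus less than $1$ and $S$ is empty. Since $|a|>1$ on $S$, the function $b+a^N$ tends to infinity uniformly on $S$. For large $N$ its values on $S$ therefore miss the bounded set $\Psi_2(L)$, and so $C'(\bbC)$ misses $L$.
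\end{proof}

\section{Finishing the proof}

Write $\vec e=(1,0)$. We construct bent lines $C_1,C_2,\dots$ and finite sets $E_1,E_2,\ldots\subseteq\bbC$ such that, for every $n\ge1$,
\begin{equation}\label{eq:hyp}
E_n\vec e\,\cap\,Y_n=\varnothing,\qquad\text{where } Y_n=C_n(\ovl D_n)+C_{n+1}(\bbC).
\end{equation}
The odd-numbered lines will converge to $A$, and the even-numbered ones to $B$. Begin with
\[ C_1(s)=(s,0),\qquad C_2(t)=(0,t),\qquad E_1=\{2\},\qquad \eps_0=1. \]
Then $Y_1=\ovl D_1\times\bbC$, so \eqref{eq:hyp} holds for $n=1$.

Suppose it holds for $n$. The set $Y_n$ is closed, being the sum of a compact set and a closed set, so its distance $\delta_n$ from $E_n\vec e$ is positive. Put
\[ \eps_n=\tfrac18\min(\delta_n,\eps_{n-1}),\qquad E_{n+1}=E_n\cup(E_n+\eps_n). \]
Since $\eps_n<\delta_n$, the set $E_{n+1}\vec e$ still misses $Y_n$. Equivalently, $C_n(\ovl D_n)$ misses
\[ Z=E_{n+1}\vec e-C_{n+1}(\bbC). \]
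This is a finite union of images of bent lines, hence the zero set of a polynomial. Apply Lemma~\ref{lem:avoid} to $C_n$ and the compact set $L=E_{n+1}\vec e-C_{n+1}(\ovl D_{n+1})\subseteq Z$. We obtain a bent line $C_{n+2}$ with
\[ \|C_{n+2}-C_n\|_n<\eps_n,\qquad C_{n+2}(\bbC)\cap L=\varnothing. \]
The second condition is exactly \eqref{eq:hyp} for $n+1$, which completes the induction.

Because $\eps_{k+1}\le\eps_k/8$, we have $\sum_{k\ge n}\eps_k<2\eps_n$. The limits $A=\lim_j C_{2j-1}$ and $B=\lim_j C_{2j}$ therefore exist locally uniformly and are entire. For odd $n$,
\begin{equation}\label{eq:error}
\|A-C_n\|_n+\|B-C_{n+1}\|_n<2\eps_n,
\end{equation}
and for even $n$ the same holds with $A$ and $B$ exchanged. Define $X$ by \eqref{eq:X}.

We first show that $X$ misses the Cantor set
\[ K=\Bigl\{2+\sum_{k\ge1}\beta_k\eps_k : \beta_k\in\{0,1\}\Bigr\}. \]
Distinct sequences $(\beta_k)$ give distinct points, since $\sum_{k>n}\eps_k<\eps_n$, so $K$ is uncountable. Let $z\in K$ and $s,t\in\bbC$, and choose $n\ge\max(1,|s|,|t|)$. The partial sum of $z$ over $k<n$ lies in $E_n$, so $z\vec e$ is within $2\eps_n$ of $E_n\vec e$. By \eqref{eq:error}, the point $A(s)+B(t)$ is within $2\eps_n$ of $Y_n$. Hence
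\[ |A(s)+B(t)-z\vec e\,|\ge\delta_n-4\eps_n>0, \]
and so $z\notin X$.

Next we show that $X$ contains $\ovl D_{1/2}$. For $n=1$, the estimate \eqref{eq:error} gives
\[ |A(s)+B(t)-(s,t)|<\tfrac14\qquad\text{on }\ovl D_1\times\ovl D_1. \]
If $|z|\le1/2$, the continuous map
\[ (s,t)\longmapsto z\vec e+(s,t)-A(s)-B(t) \]
therefore sends $\ovl D_1\times\ovl D_1$ into itself. By Brouwer's theorem it has a fixed point, and there $A(s)+B(t)=z\vec e$. So $z\in X$.

Both $X$ and its complement are thus uncountable. Applying Proposition~\ref{prop:encode} to the four coordinates of $A$ and $B$ gives an entire function $f$ such that $X$ is definable in $\bbC_f$. This proves Theorem~\ref{thm:main}. \qed

\end{document}
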